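# Magic polarization at every position and every trap depth for the narrow lines of dysprosium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magic polarizations found so far for the narrow lines of Dy cancel the differential light-shift only to first order in the trap intensity, and only where the light has its nominal polarization. We remove both restrictions. Four mutually incoherent Bessel modes of a single wavelength form an exact Maxwell field whose three-dimensional polarization matrix is diagonal, adjustable and proportional to the local intensity. Within the usual dipole-polarizability Hamiltonian, this field turns a first-order magic condition, for one line or several, into one that holds at every point, trap depth and bias-field strength. It also keeps the cycling transition closed. No beam of finite power can have a diagonal polarization matrix everywhere. We nevertheless construct a finite-power, single-lens tweezer that is exactly magic on its axis and has equal trap frequencies in the ground and excited states. Its residual shift is quadratic in the width of the annular pupil, uniformly in space.

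---

The narrow optical lines of lanthanides allow trapped atoms to be cooled, imaged and driven coherently, provided that the trap does not displace the resonance. Chalopin *et al.* [1] showed that the 626 nm line of Dy can be left unshifted in a 1070 nm trap by choosing the angle between the linear polarization and the magnetic field. Magic ellipticities were later used in Dy and Er tweezers [2–4]. Most recently, Sekhar *et al.* [5] tuned the ellipticity and the field direction together, and cancelled the shifts of the 626 nm and 741 nm lines simultaneously at 1064 nm.

These conditions have two limitations. First, the light-shift operator does not commute with the Zeeman Hamiltonian. It mixes the sublevels and leaves a shift that is nonlinear in intensity, an effect also well known for molecules [6]. Second, focusing creates a longitudinal field, so the polarization varies across the trap [7].

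Several partial remedies exist. One can raise the bias field, or work in the opposite limit where the light-shift dominates [8]. A second wavelength can cancel the tensor polarizability [9], and vectorial holograms can optimize the focal potential numerically [10]. In optics, partially coherent nondiffracting beams [11,12] and the three-dimensional polarization of focused or conical random light [13,14] have been studied. We use those notions, but are not aware of an earlier trapping field that is magic at all positions and all intensities.

Here we construct such a field. Section I gives the condition for exact cancellation and shows why a fully polarized beam generally fails it. Section II solves this condition with four Bessel modes, and then with a tweezer of finite power. Section III applies the result to the configurations of Refs. [1,3,5]. The work is analytical, and all numbers come from closed formulas and published atomic data.

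## I. Differential light-shift: Exact magic polarization

We consider a bosonic isotope in a field $B\hat{\mathbf z}$. The trap consists of mutually incoherent modes with dimensionless amplitudes $\boldsymbol{\mathcal E}_j(\mathbf r)$. We expand them on $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$ and $\mathbf e_0=\hat{\mathbf z}$, and define the polarization matrix

$$\Phi_{\mu\nu}(\mathbf r)=\sum_j\mathcal E_{j,\mu}\mathcal E^*_{j,\nu}.$$

The intensity is $I_0\,\mathrm{Tr}\,\Phi$. In a level of angular momentum $J$, the Hamiltonian is [15]

$$\hat H=g_J\mu_BB\hat J_z+V_0\hat W,\qquad V_0=-\frac{I_0}{2\epsilon_0c},\tag{1}$$

$$\hat W=\sum_j\left[\alpha^s|\boldsymbol{\mathcal E}_j|^2+\alpha^v\frac{[\boldsymbol{\mathcal E}_j\!\cdot\!\hat{\mathbf J},\boldsymbol{\mathcal E}_j^*\!\cdot\!\hat{\mathbf J}]}{2J}+\alpha^t\frac{\frac32\{\boldsymbol{\mathcal E}_j\!\cdot\!\hat{\mathbf J},\boldsymbol{\mathcal E}_j^*\!\cdot\!\hat{\mathbf J}\}-|\boldsymbol{\mathcal E}_j|^2\hat{\mathbf J}^2}{J(2J-1)}\right].\tag{2}$$

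This is the model of Refs. [1,3,5], summed over modes, and "exact" will always refer to it. Effects outside it are discussed in Sec. III.

Substituting $\boldsymbol{\mathcal E}\cdot\hat{\mathbf J}=(\mathcal E_+\hat J_++\mathcal E_-\hat J_-)/\sqrt2+\mathcal E_0\hat J_z$ gives $\hat W=\hat W_d+\hat W_o+\hat W_o^\dagger$, with

$$\hat W_d=\alpha^s\,\mathrm{Tr}\,\Phi+\alpha^v(\Phi_{++}-\Phi_{--})\frac{\hat J_z}{2J}+\alpha^t\,\frac{3\Phi_{00}-\mathrm{Tr}\,\Phi}{2}\,\frac{3\hat J_z^2-\hat{\mathbf J}^2}{J(2J-1)},\tag{3}$$

$$\hat W_o=\frac{\alpha^v(\Phi_{0-}-\Phi_{+0})}{2\sqrt2\,J}\hat J_++\frac{3\alpha^t}{2J(2J-1)}\left[\frac{\Phi_{+0}+\Phi_{0-}}{\sqrt2}\{\hat J_+,\hat J_z\}+\Phi_{+-}\hat J_+^2\right].\tag{4}$$

Let $|g\rangle$ and $|e\rangle$ be the states $m=-J$ of the ground and excited levels. At first order, their energies depend only on the weights $p_\mu=\Phi_{\mu\mu}/\mathrm{Tr}\,\Phi$. The familiar magic condition is

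$$\sum_\mu d_\mu p_\mu=0,\qquad d_0=\Delta\alpha^s+\Delta\alpha^t,\qquad d_\pm=\Delta\alpha^s\mp\tfrac12\Delta\alpha^v-\tfrac12\Delta\alpha^t,\tag{5}$$

where $\Delta\alpha$ is the excited-state value minus the ground-state value. Each additional line imposes one more equation of this form.

Equation (4) couples $|-J\rangle$ to $|-J+1\rangle$ and $|-J+2\rangle$, with matrix elements

$$w_1=-\frac{(3\alpha^t+\alpha^v)\Phi_{+0}+(3\alpha^t-\alpha^v)\Phi_{0-}}{2\sqrt J},\qquad w_2=\frac{3\alpha^t\,\Phi_{+-}}{\sqrt{J(2J-1)}}.\tag{6}$$

To leading order in $1/B$, they shift the state by

$$\delta E=-\frac{V_0^2\,S}{g_J\mu_BB},\qquad S=|w_1|^2+\tfrac12|w_2|^2.\tag{7}$$

Near 1064 nm the Dy ground level is almost isotropic, so nothing compensates this shift of the excited level. The polarizabilities fitted in Ref. [1] solve Eq. (5) at an angle of $48.8^\circ$, while the line was observed to be unshifted at $57(2)^\circ$. Equation (7) moves the zero in that direction.

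We call the light *exactly magic* at a point if, for every $I_0$ and $B$, the states $|g\rangle$ and $|e\rangle$ are eigenstates of Eq. (1) and their splitting is the same as without light. A diagonal $\Phi$ that satisfies Eq. (5) is exactly magic, because then $\hat W_o=0$.

The converse holds whenever two of the levels involved have linearly independent pairs $(\alpha^v,\alpha^t)$. In that case $w_2=0$ gives $\Phi_{+-}=0$. The two equations $w_1=0$ have a determinant proportional to $\alpha_1^v\alpha_2^t-\alpha_1^t\alpha_2^v\neq0$, and so give $\Phi_{+0}=\Phi_{0-}=0$.

For fully polarized light, the excited level alone is already restrictive. Suppose that it has $\alpha^t\ne0$ and $|\alpha^v|\neq3|\alpha^t|$. Then $w_2=0$ requires $\mathcal E_+\mathcal E_-=0$, after which $w_1=0$ requires $\mathcal E_\pm\mathcal E_0=0$. The light must be purely $\sigma^+$, $\sigma^-$ or $\pi$, and is magic only if the corresponding $d_\mu$ happens to vanish. None of the tuned polarizations of Refs. [1–5] is of this kind.

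We therefore seek a Maxwell field with

$$\Phi(\mathbf r)=f(\mathbf r)\,P,\qquad P=\mathrm{diag}(p_+,p_0,p_-),\tag{8}$$

where $f$ is a trapping profile. The difficulty is that $\nabla\cdot\boldsymbol{\mathcal E}=0$ ties the longitudinal field to the gradient of the transverse field. The two usually have different shapes and are mutually coherent.

## II. Theoretical construction of the trapping field

Equation (8) has a solution for **any** weights with $0<p_0<1$. Let $k=2\pi/\lambda$ be the trap wavenumber and $p_\perp=p_++p_-$. We place the wave vectors on a cone around $\mathbf B$, with half-angle $\beta_0$ given by

$$\tan^2\beta_0=\frac{2p_0}{p_\perp}.\tag{9}$$

Set $\kappa=k\sin\beta_0$, $q=k\cos\beta_0$ and $\tau=\tan\beta_0/\sqrt2$. Let $\psi(x,y)$ be any *real* solution of $(\partial_x^2+\partial_y^2+\kappa^2)\psi=0$. For $\sigma=\pm$, write $\partial_\sigma=(\partial_x+i\sigma\partial_y)/\kappa$. The four modes are

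$$\begin{aligned}\boldsymbol{\mathcal E}_{\sigma,1}&=\sqrt{p_\sigma}\,\big[\psi\,\mathbf e_\sigma+i\tau(\partial_\sigma\psi)\,\hat{\mathbf z}\big]e^{iqz},\\ \boldsymbol{\mathcal E}_{\sigma,2}&=\sqrt{p_\sigma}\,\big[-(\partial_{-\sigma}\psi)\,\mathbf e_\sigma+i\tau\psi\,\hat{\mathbf z}\big]e^{iqz}.\end{aligned}\tag{10}$$

Each component obeys the Helmholtz equation. Each mode is also divergence-free, since $\mathbf e_\sigma\cdot\nabla=\kappa\partial_\sigma/\sqrt2$, $\partial_\sigma\partial_{-\sigma}\psi=-\psi$ and $q\tau=\kappa/\sqrt2$. These are therefore Maxwell fields, with no paraxial approximation.

Because $\psi$ is real, $(\partial_\sigma\psi)^*=\partial_{-\sigma}\psi$. With $f=\psi^2+|\nabla\psi|^2/\kappa^2$, we obtain

$$\begin{aligned}\Phi_{\sigma\sigma}&=p_\sigma f,\qquad \Phi_{00}=\tau^2p_\perp f=p_0f,\qquad\Phi_{+-}=0,\\ \Phi_{\sigma0}&=-i\tau p_\sigma\big[\psi\,(\partial_\sigma\psi)^*-\psi\,\partial_{-\sigma}\psi\big]=0.\end{aligned}\tag{11}$$

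This proves Eq. (8). Within each pair, the two modes exchange their transverse and longitudinal profiles. The profiles then add up to the same function, while the coherences cancel.

Our main result follows. **Suppose that a polarization with $0<p_0<1$ is magic at first order for some set of lines. Then the field (10) with the same weights is exactly magic for all these lines, at every point of space.** Since the whole Hamiltonian is diagonal, this applies equally to lines between sublevels other than the stretched ones.

In cylindrical coordinates $(\rho,\varphi,z)$, the choice $\psi=J_0(\kappa\rho)$ gives

$$f=J_0^2(x)+J_1^2(x),\qquad x=\kappa\rho.$$

As $df/dx=-2J_1^2/x\le0$, this is a single tube without the side wells of an ordinary Bessel beam. Real combinations of displaced $J_0$ functions give arrays of tubes.

When both $p_\pm$ are positive, axial confinement can be added without losing exactness. For a transverse unit vector $\mathbf u$ and a transverse vector $\mathbf a$, the standing wave

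$$\big[\mathbf a\cos(qz-\chi)-i\tan\beta_0\,(\mathbf a\cdot\mathbf u)\sin(qz-\chi)\,\hat{\mathbf z}\big]e^{i\kappa\mathbf u\cdot\mathbf r}\tag{12}$$

is divergence-free. Add incoherently the four choices

$$(\mathbf a,\chi)=(\sqrt{p_\pm}\,\mathbf e_\pm,0),\quad(\sqrt{p_\perp}\,\hat{\mathbf z}\times\mathbf u,0),\quad(\sqrt{p_\perp}\,\mathbf u,\pi/2),$$

and average incoherently over three directions $\mathbf u$ separated by $120^\circ$. The average removes all off-diagonal elements and leaves

$$\Phi_{\sigma\sigma}=p_\sigma\cos^2qz+p_\perp/2,\qquad\Phi_{00}=p_0(\cos^2qz+1).$$

Running $\sigma^\pm$ waves along $z$ and a running $\pi$ wave along $x$ complete this to $[\cos^2qz+p_\perp/(2\min p_\pm)]P$. Adding it to the tube gives exactly magic wells in three dimensions.

### A tweezer of finite power

The fields above carry infinite power, and this cannot be avoided. Consider a beam whose modes have square-integrable plane-wave amplitudes $\mathbf a_j(\mathbf n)$. In the far field, $R^2\Phi(R\mathbf n)$ tends to a constant times $M(\mathbf n)=\sum_j\mathbf a_j\mathbf a_j^\dagger$. For smooth amplitudes this follows from stationary phase, and in general it holds in the mean after averaging over $R$ [16].

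If $\Phi$ is diagonal everywhere, so is $M$. But transversality gives $M\mathbf n=0$, and all three components of $\mathbf n$ on the basis $\mathbf e_\mu$ are nonzero unless $\mathbf n$ is parallel or perpendicular to $\mathbf B$. Hence $M=0$ almost everywhere, and the beam vanishes.

A finite-power beam can still come close. We thicken the cone into an annulus, so that $q=k\cos\beta$ and $\kappa=k\sin\beta$ now vary. Let $\langle\cdot\rangle$ denote the average over a bounded probability density $G(q)$. We take $G$ even about $q_c$ and supported in $|q-q_c|\le\varepsilon k$, with $q_c/2<q<k$ on its support. With $T=\tan\beta/\tan\beta_0$, define

$$A=\langle J_0(\kappa\rho)e^{iqz}\rangle,\qquad C_\pm=\langle T^{\pm1}J_1(\kappa\rho)e^{iqz}\rangle,\tag{13}$$

$$\begin{aligned}\boldsymbol{\mathcal E}_{\sigma,1}&=\sqrt{p_\sigma}\,\big[A\,\mathbf e_\sigma-i\tau C_+e^{i\sigma\varphi}\hat{\mathbf z}\big],\\ \boldsymbol{\mathcal E}_{\sigma,2}&=\sqrt{p_\sigma}\,\big[C_-e^{-i\sigma\varphi}\mathbf e_\sigma+i\tau A\,\hat{\mathbf z}\big].\end{aligned}\tag{14}$$

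Here $\tau$ is still $\tan\beta_0/\sqrt2$. These are superpositions of the Maxwell modes (10) on the different cones, with weights $G$ and $G/T$ respectively. We position the annulus by requiring

$$\langle\kappa T\rangle=\langle\kappa/T\rangle\equiv b,\qquad\text{that is,}\qquad k^2\cos^2\beta_0=\frac{q_c}{\langle1/q\rangle}.\tag{15}$$

For a narrow annulus, this gives $q_c=k\cos\beta_0+O(\varepsilon^2)$.

Introduce

$$D=|C_+|^2-|C_-|^2,\qquad X=AC_+^*-A^*C_-,\qquad f=|A|^2+|C_-|^2.$$

The polarization matrix of the modes (14) is then

$$\Phi_{\sigma\sigma}=p_\sigma f,\qquad\Phi_{00}=p_0(f+D),\qquad\Phi_{\sigma0}=i\tau p_\sigma e^{-i\sigma\varphi}X,\qquad\Phi_{+-}=0.\tag{16}$$

To convert this into a line shift, split $\hat H$ into its diagonal part and an off-diagonal part of norm $\eta$, which is proportional to $|V_0X|$. Suppose that the diagonal energy $E$ of the stretched state is at least $\Delta$ away from the others, and that $\eta\le\Delta/4$.

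The perturbed eigenvalue $E+\delta$ then has $|\delta|\le\eta$. Eliminating the other sublevels expresses $\delta$ through their resolvent, whose norm is at most $1/(\Delta-2\eta)$. Thus $|\delta|\le2\eta^2/\Delta$. Applying this to both levels and using Eq. (5), we find the differential shift

$$h\,\Delta\nu=V_0\,p_0d_0\,D+O\!\left(V_0^2\alpha^2|X|^2/\Delta\right),\tag{17}$$

where $\alpha$ is the largest vector or tensor polarizability in magnitude. We now evaluate $D$ and $X$ in three regions.

*On the axis*, $C_\pm=0$, so $D=X=0$. The tweezer is exactly magic along its whole axis, whatever the width of the annulus.

*Near the focus*, write $r=|\mathbf r|$. Equation (15) gives

$$C_\pm=\tfrac12\rho\,[\,b+ic_\pm z+O(r^2)\,],$$

with real $c_\pm$ and the same $b$ for both signs. Therefore $D=O(r^4)$ and $X=O(r^2)$, and Eq. (17) yields $\Delta\nu=O(r^4)$. This holds at every depth, except for the finitely many values of $I_0/B$ at which a stretched state crosses another sublevel. The intensity is

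$$\mathrm{Tr}\,\Phi=1-\Big(\tfrac12\langle\kappa^2\rangle-\tfrac14b^2\Big)\rho^2-\mathrm{Var}(q)\,z^2+O(r^4).\tag{18}$$

Since $b^2=q_c\langle\kappa^2/q\rangle<2\langle\kappa^2\rangle$, the focus is a maximum in all three directions. The two states thus share a three-dimensional well with identical oscillation frequencies. This also holds without assuming a narrow annulus.

*Throughout space*, we use double averages over $q$ and $q'$. Writing $F_{mn}=J_m(\kappa\rho)J_n(\kappa'\rho)$,

$$\begin{aligned}D&=\big\langle\!\big\langle\big[TT'-(TT')^{-1}\big]F_{11}\cos[(q-q')z]\big\rangle\!\big\rangle,\\ X&=\big\langle\!\big\langle\big[T'F_{01}-T^{-1}F_{10}\big]e^{i(q-q')z}\big\rangle\!\big\rangle.\end{aligned}\tag{19}$$

The functions $J_0$, $J_1$ and their derivatives are bounded by a constant times $x^{-1/2}$. The derivatives of $F_{mn}$ with respect to $\kappa$ and $\kappa'$ are therefore bounded *independently of* $\rho$. Replacing both wavenumbers by $\kappa_c=\kappa(q_c)$ changes $F_{mn}$ by $O(\varepsilon)$, uniformly in space. Since $T=1+O(\varepsilon)$, the bracket in $X$ is $O(\varepsilon)$.

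For $D$, we use $T(q_c)=1+O(\varepsilon^2)$ to write

$$TT'-(TT')^{-1}=2\gamma\,(q+q'-2q_c)+O(\varepsilon^2),\qquad\gamma=\frac{d\ln T}{dq}\bigg|_{q_c}=-\frac{k^2}{q_c\kappa_c^2}.$$

The only term of order $\varepsilon$ is proportional to $(q+q'-2q_c)\cos[(q-q')z]$. It is odd under the simultaneous reflection of $q$ and $q'$ about $q_c$, so it averages to zero for every $z$. We conclude that

$$\sup_{\mathbf r}|D|=O(\varepsilon^2),\qquad\sup_{\mathbf r}|X|=O(\varepsilon),$$

with constants that depend only on $\beta_0$. If the gap $\Delta$ stays open over the intensities present in the trap, Eq. (17) gives $\sup_{\mathbf r}|\Delta\nu|=O(\varepsilon^2)$.

The leading term is explicit in the focal plane. There, Eq. (15) allows us to write

$$C_+-C_-=\Big\langle\kappa\,(T-T^{-1})\Big[\frac{J_1(\kappa\rho)}{\kappa}-\frac{J_1(\kappa_c\rho)}{\kappa_c}\Big]\Big\rangle.$$

We expand both factors to first order in $q-q_c$, using $(J_1/x)'=-J_2/x$ and $d\kappa/dq=-q/\kappa$. For a flat annulus, $\mathrm{Var}(q)=\varepsilon^2k^2/3$. At fixed $x=\kappa_c\rho$, this gives

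$$D\simeq-\frac{4\varepsilon^2}{3\sin^4\beta_0}\,xJ_1(x)J_2(x),\qquad X=O(\varepsilon^2).\tag{20}$$

The function $|xJ_1J_2|$ has a maximum of $0.56$, near $x=2.6$.

Finally, Parseval's theorem gives the total power,

$$\mathcal P=\frac{2\pi I_0}{k}\int dq\;G^2\big[p_\perp(1+T^{-2})+p_0(1+T^2)\big]\simeq\frac{I_0\lambda^2}{2\pi\varepsilon},\tag{21}$$

where the last form is for a flat annulus. The residual shift therefore falls as the inverse square of the power spent at fixed depth.

## III. Application to the narrow lines of dysprosium

As reference conditions we choose a depth $U=h\times20$ MHz, close to 1 mK, and $B=2$ G. The Landé factors are 1.24 for the ground level ($J=8$), and 1.29 and 1.23 for the 626 nm and 741 nm levels (both $J=9$) [17]. The two linewidths are 136 kHz and 1.8 kHz. Polarizabilities are in atomic units. References [1] and [5] report different tensor values for the 626 nm level, so we evaluate each configuration with its own data.

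Reference [1] gives $\Delta\alpha^s=-5$, $\Delta\alpha^t=33$ and an excited-state $\alpha^t=34$, with $\alpha^s=193$ for the ground state. Equation (5) then has the solution

$$(p_+,p_0,p_-)=(0.283,\,0.434,\,0.283),$$

which does not depend on the vector polarizability.

Reference [5] gives $(\alpha^s,\alpha^v,\alpha^t)=(184,1.6,1.7)$ for the ground level, $(182,-15,16)$ for the 626 nm level and $(212,-116,-30)$ for the 741 nm level. The triple-magic polarization realized there has components $(\mathcal E_+,\mathcal E_0,\mathcal E_-)=(-0.288,-0.721i,0.630)$ in the frame of the magnetic field. Its weights are $(0.083,0.520,0.397)$.

Table I compares these polarizations with the present tweezer.

**Table I.** Residual shifts under the reference conditions. The single-polarization column is Eq. (7) at the center of a weakly focused beam. The tweezer column is the largest value of Eqs. (17) and (20) in the focal plane for $\varepsilon=0.05$. Both are leading-order values, and $S$ is that of the excited state. For the field (10), the shift is zero.

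| Configuration | $\beta_0$ | $S$ | $d_0$ | Single polarization | Tweezer (14) |
|---|---|---|---|---|---|
| 626 nm, Ref. [1] | $51.1^\circ$ | 145 | 28 | 430 kHz | 6 kHz |
| 626 nm, Ref. [5] | $55.8^\circ$ | 35 | 12.3 | 114 kHz | 3 kHz |
| 741 nm, Ref. [5] | $55.8^\circ$ | 28 | $-3.7$ | 93 kHz | 0.8 kHz |

The shift is reduced by factors of about 40 to 110. The remaining shift peaks far up the wall of the trap and vanishes as $r^4$ at its bottom.

A single polarization can be retuned to null the slope of the shift at one chosen depth. However, subtracting a linear term from a parabola reduces its spread over $[0,I_0]$ by a factor of four at most. Without retuning, a field of about 100 G would be needed to bring the 741 nm entry down to the natural linewidth.

The cycling transition also benefits. For the linear polarization in the first row, $|e\rangle$ contains a fraction $|V_0w_1/g_J\mu_BB|^2\simeq0.12$ of $m=-8$. That state decays to the ground sublevel $m=-7$ with probability $8/9$. At the trap center, roughly one scattered photon in ten therefore changes the spin state.

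In the field (10) this channel is absent, and a cooling beam acts on a closed two-level system with the same detuning everywhere. The small deliberate shift used in Ref. [1] to improve Doppler cooling remains available. Weights that obey Eq. (9) but not Eq. (5) give a shift strictly proportional to the local intensity.

### Production of the tweezer

The plane waves in $\boldsymbol{\mathcal E}_{\sigma,1}$ have polarization $\mathbf e_\sigma-(\tan\beta/\sqrt2)e^{i\sigma\varphi_k}\hat{\mathbf z}$, where $\varphi_k$ is the azimuth of the wave vector. In the pupil of the lens, this is circular light whose azimuthal component is attenuated by $\cos\beta$ relative to its radial component. The modes $\boldsymbol{\mathcal E}_{\sigma,2}$ carry an additional vortex $e^{-i\sigma\varphi_k}$ and the factor $1/T$.

For $^{164}$Dy, the tweezers of Table I need about 80 mW. Their radial frequencies are 110–120 kHz, and their axial frequency is about 8 kHz. They require numerical apertures of 0.82 and 0.86.

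A large aperture is intrinsic to the two-line problem when the light travels along $\mathbf B$. The two conditions (5) fix $p_0$ at every point. Parseval's theorem bounds the longitudinal fraction of the intensity, integrated over a plane, by $\mathrm{NA}^2$. Hence $\mathrm{NA}\ge\sqrt{p_0}=0.72$.

For a single line with $d_+d_-<0$, the cone can instead be made narrow. The 532 nm data of Ref. [3] give $d_0\simeq-93$, with circular coefficients of about $+99$ and $-156$. A cone of $27^\circ$ is then magic when 66% of $p_\perp$ is placed in the circular component with the positive coefficient.

The trap is also insensitive to the direction of the magnetic field. A diagonal $\Phi$ is invariant under rotations about $z$, so a nondegenerate energy is an even function of a small tilt of $\mathbf B$. For the first row of Table I, Eq. (3) shows that a $1^\circ$ error shifts the line by 0.24 kHz, compared with 89 kHz for the linear polarization. The mode powers do enter at first order: a 1% error in the ratio of modes 2 to modes 1 shifts the same line by 13 kHz.

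Mutual incoherence can be obtained by offsetting the mode frequencies by amounts of order $\Omega$. Equation (2) is then the limit of large $\Omega$. The leading correction is a sum of commutators of the beat terms, divided by $\hbar\Omega$ [18]. It has the size of Eq. (7) with the Larmor frequency replaced by $\Omega$, and we estimate about 1 kHz for $\Omega/2\pi=1$ GHz. This correction is not included in Table I. Neither are aberrations, multipolar light-shifts or the hyperpolarizability due to other electronic levels, all of which an experiment would have to assess.

In summary, the first-order magic conditions of Refs. [1,5] can be made exact in position, intensity and bias-field strength without changing the trap wavelength. The exact field consists of four modes on the cone $\tan^2\beta_0=2p_0/(1-p_0)$. Its finite-power version is exactly magic on the axis and gives all the states concerned the same harmonic well, as needed for sideband cooling [19] and coherent driving on the 741 nm line.
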